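\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{Optimal H\"older Linearization for Nonautonomous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[ \dot x=A(t)x+f(t,x,y),\quad \dot y=g(t,y) \]
in Banach spaces, where $\dot x=A(t)x$ has bounded growth with rate $a$ and a Green function with $\sup_t\int|\G(t,s)|\,ds\le\kappa$. No dichotomy is assumed. Backes, Dragi\v cevi\'c and Palmer removed $f$ by a continuous change of variables when $f$ is bounded with Lipschitz constant $\eps<1/\kappa$, and obtained H\"older continuity under further integrability and smallness conditions. We show that these further conditions are not needed. For every $\eps<1/\kappa$ there is a conjugacy with H\"older exponent $(1/\kappa-\eps)/a$ whose inverse has exponent $1/(\kappa\bar a)$, where $\bar a$ is the rate at which solutions of the nonlinear system separate. We also find the exponents in $y$, and we allow $f$ to grow like $|x|^\beta$ whenever $\beta a+\eps<1/\kappa$. Both this range and the exponents are optimal. The last section treats difference equations.
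\end{abstract}

\maketitle

\section{Introduction}

Near a hyperbolic fixed point, a diffeomorphism differs from its linear part only by a continuous change of coordinates. This is the Grobman--Hartman theorem~\cite{G,H}. In its global form, proved in Banach spaces by Palis~\cite{Palis} and Pugh~\cite{Pugh}, a hyperbolic operator $A$ is conjugate to $A+f$ whenever $f$ is bounded and has a small Lipschitz constant, and the conjugacy is at a bounded distance from the identity. Palmer~\cite{Palmer} proved the corresponding statement for $\dot x=A(t)x+f(t,x)$, with an exponential dichotomy in place of hyperbolicity. For difference equations, see~\cite{AW}.

These conjugacies are H\"older continuous~\cite{SX,BV,BR}, and similar results hold for generalized dichotomies~\cite{BM,BD}. As a rule, one fixes an exponent below the ratio of the dichotomy rate to the growth rate and then takes the Lipschitz constant small. For hyperbolic bundle automorphisms in an adapted norm, Tang~\cite{T} recently gave an open interval of exponents that depends explicitly on the Lipschitz constant.

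In the presence of a dichotomy, the boundedness of $f$ can be dropped~\cite{LX,WXZ}. For a hyperbolic operator and a small Lipschitz constant, Tang and Yu~\cite{TY} showed that a bound $|f(x)|\le M(1+|x|)^\beta$, with $\beta$ below a spectral ratio, passes to the distance between the conjugacy and the identity.

Reinfelds and Steinberga~\cite{RS} replaced the dichotomy by an integral condition on a Green function $\G$. Backes, Dragi\v cevi\'c and Palmer~\cite{BDP} extended their theorem to the systems
\begin{equation}\label{non}
\dot x=A(t)x+f(t,x,y),\quad \dot y=g(t,y)
\end{equation}
and
\begin{equation}\label{lin}
\dot x=A(t)x,\quad \dot y=g(t,y).
\end{equation}
Suppose that $\sup_t\int|\G(t,s)|\,ds\le\kappa$ and that $f$ is bounded, with Lipschitz constant $\eps<1/\kappa$ in $x$. By \cite[Theorem 2.1]{BDP}, a conjugacy $H$ takes the solutions of~\eqref{lin} onto those of~\eqref{non}. By \cite[Theorems 2.6 and 2.8]{BDP}, $H$ and its inverse $\bar H$ are $\alpha$-H\"older if certain integrals $\int|\G(t,s)|\eps^\alpha\Delta^\alpha(s,t)\,ds$ are small enough, where $\Delta$ bounds the separation of solutions. These additional conditions can fail for every $\alpha>0$, and the conjugacy constructed in~\cite{BDP} need not be H\"older continuous at all (Example~\ref{ex:bad}).

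In this paper we remove the additional conditions, admit unbounded $f$, and find the best exponents. Assume that $\dot x=A(t)x$ has bounded growth with rate $a$ and that $|f(t,x,y)|\le M(1+|x|)^\beta$. Our main result, Theorem~\ref{main}, states that if
\[ \beta a+\eps<1/\kappa, \]
then there is a conjugacy such that, on bounded sets, $H$ and $\bar H$ are H\"older continuous in $x$ with the respective exponents
\[ \frac{1/\kappa-\eps-\beta a}{a-\beta a}\qquad\text{and}\qquad \frac{1/\kappa-\beta a}{\bar a-\beta a}. \]
Here $\bar a>1/\kappa$ bounds the rate at which solutions of~\eqref{non} separate. There are analogous exponents in $y$, and one conjugacy attains all four of them.

Theorem~\ref{sharp} shows that the statement cannot be improved in terms of these constants. If $\beta a+\eps=1/\kappa$, there may be no conjugacy that is bounded and uniformly continuous on bounded sets, uniformly in time. Inside the range, no exponent can be raised among conjugacies whose distance from the identity is $O((1+|x|)^\beta)$. In particular, although one of the two maps is Lipschitz in some situations (see~\cite{LPX}), in general neither is. Some growth assumption on $A$ is also necessary (Example~\ref{ex:growth}).

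The main step is linear. When $\dot x=A(t)x$ has nontrivial bounded solutions, the Green function is not unique, and the given one may decay slowly. We replace it by one that decays at the rate $1/\kappa$ and whose resolvent decays at the rate $1/\kappa-\eps$ (Proposition~\ref{green}). The passage from an integral bound to exponential decay is classical in the theory of dichotomies, and we use an argument of this kind from Coppel's book~\cite{C}. Without uniqueness of bounded solutions, Dragi\v cevi\'c and Pituk~\cite{DP} used exponential weights to obtain exponentially decaying Green families of homogeneous, generally nonlinear, maps. We also use exponential weights, together with the classical parametrix method. Our Green function must be linear, and it must attain the two limiting rates simultaneously. Most of the work goes into this last requirement.

Section~\ref{CT} deals with continuous time. It contains a general linearization result, the construction of the Green function, the main theorem and the examples. Section~\ref{DT} deals with discrete time. Two elementary estimates are placed in the Appendix.

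\section{The case of continuous time}\label{CT}

\subsection{Preliminaries}
Let $X\ne\{0\}$ and $Y$ be Banach spaces and let $\mathcal B(X)$ be the space of bounded operators on $X$. All norms are denoted by $|\cdot|$. The maps $A\colon\R\to\mathcal B(X)$, $f\colon\R\times X\times Y\to X$ and $g\colon\R\times Y\to Y$ are continuous. We assume that the initial value problems for $\dot y=g(t,y)$ have unique solutions on $\R$ which depend continuously on the data, and that
\begin{equation}\label{f}
|f(t,x,y)|\le\mu(t)(1+|x|)^\beta,\quad |f(t,x_1,y)-f(t,x_2,y)|\le\gamma(t)|x_1-x_2|,
\end{equation}
where $\mu,\gamma\ge0$ are continuous and $0\le\beta<1$. By Gronwall's lemma, the solutions of~\eqref{non} are then also global, unique and continuous in the data.

A \emph{linearization} is a pair of continuous maps
\[ H(t,x,y)=(x+h(t,x,y),y),\qquad \bar H(t,x,y)=(x+\bar h(t,x,y),y), \]
inverse to each other for each $t$, such that $H$ takes the solutions of~\eqref{lin} onto the solutions of~\eqref{non}.

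Let $T(t,s)$ be the evolution family of $\dot x=A(t)x$. A \emph{Green function} is a map of the form
\[ \G(t,s)=\begin{cases} T(t,s)P(s), & t\ge s,\\ -T(t,s)(I-P(s)), & t<s,\end{cases} \]
where $P\colon\R\to\mathcal B(X)$ is Bochner measurable. The operators $P(s)$ need not be projections. For $t_1<t_2$ we have
\begin{equation}\label{jump}
\G(t_2,s)-T(t_2,t_1)\G(t_1,s)=\one_{(t_1,t_2]}(s)\,T(t_2,s).
\end{equation}
We write $\G\varphi(t)=\int\G(t,s)\varphi(s)\,ds$, where integrals without limits are over $\R$. If this integral converges absolutely for every $t$, then~\eqref{jump} shows that $\varphi$ is locally integrable and that $u=\G\varphi$ satisfies $u(t)=T(t,0)u(0)+\int_0^tT(t,s)\varphi(s)\,ds$. For measurable $v\ge0$, put
\[ \K v(t)=\int|\G(t,s)|v(s)\,ds,\qquad \Gamma v=\sum_{n\ge0}(\K\gamma)^n\K v, \]
where $\gamma$ acts by multiplication. The letter $C$ denotes constants that may change from line to line.

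\subsection{A linearization result}
The following result reduces our problem to estimates for $\K$ and $\Gamma$. Its proof is the iteration of~\cite{RS,BDP}, with pointwise bounds in place of the supremum norm.

\begin{theorem}\label{t1}
Suppose that there is a continuous $w\colon\R\to[1,\infty)$ such that $\Gamma(\mu w)(t)<\infty$ for all $t$, and such that for each $B>0$ all solutions of~\eqref{non} and~\eqref{lin} with $|x(0)|\le B$ satisfy $(1+|x(t)|)^\beta\le C_Bw(t)$. Then there is a linearization with the following properties.
\begin{enumerate}
\item[(a)] If $(x,y)$ solves~\eqref{non}, then $\bar h(\cdot,x,y)=-\G f(\cdot,x,y)$.
\item[(b)] If $(\xi_i,y_i)$, $i=1,2$, solve~\eqref{lin} and $u_i=h(\cdot,\xi_i,y_i)$, then
\[ |u_i|\le\Gamma\big(\mu(1+|\xi_i|)^\beta\big)\quad\text{and}\quad |u_1-u_2|\le\Gamma p, \]
where $p=|f(\cdot,\xi_1+u_2,y_1)-f(\cdot,\xi_2+u_2,y_2)|$.
\end{enumerate}
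\end{theorem}

\begin{proof}
Fix a solution $(\xi,y)$ of~\eqref{lin} and consider the equation
\begin{equation}\label{fp}
u=\G f(\cdot,\xi+u,y).
\end{equation}
Put $v=\mu(1+|\xi|)^\beta$, $u^0=0$ and $u^{n+1}=\G f(\cdot,\xi+u^n,y)$. By induction, $|u^{n+1}-u^n|\le(\K\gamma)^n\K v$. Hence $|u^n|\le\Gamma v$ and $|f(\cdot,\xi+u^n,y)|\le v+\gamma\Gamma v$, where $\K(v+\gamma\Gamma v)=\Gamma v<\infty$. So the iterates are defined and converge pointwise. By dominated convergence, their limit solves~\eqref{fp}, and it is bounded by $\Gamma v$.

Every solution $u$ of~\eqref{fp} is continuous, and $(\xi+u,y)$ solves~\eqref{non}. Therefore $|u|\le C\K(\mu w)$. If $u_i$ solves~\eqref{fp} for $(\xi_i,y_i)$, then
\[ |u_1-u_2|\le\K\gamma|u_1-u_2|+\K p. \]
We iterate this inequality. Since $(\K\gamma)^n\K(\mu w)\to0$ pointwise, we get $|u_1-u_2|\le\Gamma p$. In particular, the solution of~\eqref{fp} is unique.

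Conversely, let $(x,y)$ solve~\eqref{non} and put $u=\G f(\cdot,x,y)$ and $\xi=x-u$. Then $(\xi,y)$ solves~\eqref{lin} and $u$ solves~\eqref{fp}. Thus $(\xi,y)\mapsto(\xi+u,y)$ is a bijection between the solutions of the two systems, with inverse $(x,y)\mapsto(x-\G f(\cdot,x,y),y)$. Evaluation at time $t$ defines $H(t,\cdot,\cdot)$ and $\bar H(t,\cdot,\cdot)$, and (a) and (b) hold.

By dominated convergence, $\bar h(0,\cdot,\cdot)$ is continuous and each $u^n(t)$ depends continuously on $(\xi(0),y(0))$. The convergence of $u^n(0)$ is uniform for bounded $\xi(0)$, so $h(0,\cdot,\cdot)$ is continuous. Composing with the two flows, we see that $H$ and $\bar H$ are jointly continuous.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 2.1]{BDP} are $\beta=0$, $\sup\K\mu<\infty$ and $q:=\sup\K\gamma<1$. They give $\Gamma\mu\le\sup\K\mu/(1-q)$, so that theorem is the case $w=1$.
\end{remark}

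\subsection{A Green function with optimal decay}
From now on we suppose that, for some $a>0$ and some Green function $\G$,
\begin{equation}\label{A}
|T(t,s)|\le Ke^{a|t-s|}\quad(t,s\in\R),\qquad \sup_{t}\int|\G(t,s)|\,ds\le\kappa.
\end{equation}
We identify a nonnegative kernel with its integral operator, so that $|\G|=\K$, and powers of kernels are operator powers. For such an operator $\Lambda$, possibly with the identity added, put
\[ \|\Lambda\|_r=\sup_t\,\big(\Lambda e^{r|\cdot-t|}\big)(t),\qquad r\ge0. \]
This norm is submultiplicative. We say that $\Lambda$ \emph{has rate} $r$ if
\[ \Lambda\one_{[j,j+1)}(t)\le Ce^{-r|t-j|}\qquad(t\in\R,\ j\in\Z). \]
In that case $\|\Lambda\|_{r'}<\infty$ for $r'<r$. Moreover, if $\|\Lambda'\|_r<\infty$, then $\Lambda'\Lambda$ has rate $r$, with constant $C\|\Lambda'\|_r$.

The next lemma is a form of the maximal inequality for nonnegative supermartingales.

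\begin{lemma}\label{max}
Let $k\ge0$ be a kernel with $\|k\|_0\le q<1$ and let $\Phi$ be nondecreasing. If $\int k(t,s)e^{\Phi(t)-\Phi(s)}\,ds\le1$ for all $t$, then
\[ \sum_{n\ge0}k^n\one_{(-\infty,r]}(t)\le\frac{\min\{1,e^{\Phi(r)-\Phi(t)}\}}{1-q}. \]
The same statement holds with $-\Phi$ and $[r,\infty)$ in place of $\Phi$ and $(-\infty,r]$.
\end{lemma}

\begin{proof}
Let $z=\min\{1,e^{\Phi(r)-\Phi}\}$. Then $kz\le\min\{q,e^{\Phi(r)-\Phi}\}$, and hence $z-kz\ge(1-q)\one_{(-\infty,r]}$. Apply $k^n$ and sum over $n$. The second statement is symmetric.
\end{proof}

\begin{proposition}\label{green}
Suppose that~\eqref{A} holds and that $0<\eps<1/\kappa$. Then there is a Green function $\widetilde\G$ such that $|\widetilde\G|$ has rate $1/\kappa$ and $\sum_{n\ge0}\eps^n|\widetilde\G|^{n+1}$ has rate $1/\kappa-\eps$.
\end{proposition}

\begin{proof}
After a linear change of time we may assume that $\kappa=1$. Put $m=|\G|$, $\nu=1-\eps$ and $K_1=Ke^a$. We construct one Green function for each of the two rates and then join them. Joining them causes a small loss. This loss is concentrated where the equation neither purely contracts nor purely expands, and we show that there is a compensating gain in those places.

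\medskip
\emph{Step 1: removing a defect.} We consider Borel kernels $S\colon\R^2\to\mathcal B(X)$ with separable range and $\sup_t\int|S(t,s)|\,ds<\infty$. Two kernels are identified if, for each $t$, they agree for almost all $s$. The product is $(S*Q)(t,s)=\int S(t,r)Q(r,s)\,dr$. We say that $S$ has \emph{defect} $R$ if, for all $t_1<t_2$ and almost all $s$,
\[ S(t_2,s)-T(t_2,t_1)S(t_1,s)=\one_{(t_1,t_2]}(s)T(t_2,s)-\int_{t_1}^{t_2}T(t_2,r)R(r,s)\,dr. \]
A kernel $S$ with defect $0$ is the Green function of $P(s)=T(s,0)S(0,s)+\one_{\{s>0\}}I$.

Let $\chi(t,s)$ be a bounded scalar function, uniformly Lipschitz in $t$, with $\chi(s,s)=1$. By~\eqref{jump} and the product rule, $\chi\G$ has defect $-(\partial_t\chi)\G$. If $S$ has defect $R$, then by Fubini's theorem $S+S*Q$ has defect $R-Q+R*Q$. Consequently
\begin{equation}\label{series}
S+\sum_{n\ge1}S*R^{*n}
\end{equation}
is a Green function, provided that $\sum_n\||R|^n\|_0<\infty$. In the same way, $S+\G_**R$ is a Green function whenever $\G_*$ is one.

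\medskip
\emph{Step 2: a majorant.} In this step we also allow $\eps=0$. Fix $0<\eta\le1/(16K_1)$, with $\nu e^{2\eta}<1$ if $\eps>0$. Put
\[ Z=\Big\{t:\int_{t-\eta}^{t+\eta}m(t,s)\,ds>\tfrac12\Big\},\qquad E=Z+(-\eta,\eta),\qquad \ell=2\eta\one_E, \]
and
\[ k_0(t,s)=e^{\nu\ell(t)}\big(\eps+\nu\one_{\{|t-s|>\ell(s)\}}\big)e^{-\nu|t-s|}m(t,s). \]
We claim that
\begin{equation}\label{k0}
\int k_0(t,s)e^{\nu|t-s|}\,ds\le e^{-\nu\ell(t)},\qquad \|k_0\|_0\le q_0:=\tfrac12(1+e^{-\nu\eta})<1.
\end{equation}
For $t\notin E$ we have $k_0(t,s)\le e^{-\nu|t-s|}m(t,s)$ and $t\notin Z$, which gives both bounds for this $t$.

Now let $t\in E$, and take $z\in Z$ with $|t-z|<\eta$. By~\eqref{jump}, $m(z,s)\le K_1m(t,s)$, except that $K_1$ must be added when $s$ lies between $z$ and $t$. Hence
\[ \int_{z-\eta}^{z+\eta}m(t,s)\,ds\ge\frac1{2K_1}-\eta\ge4\eta. \]
For $|s-z|<\eta$ we have $|t-s|<2\eta=\ell(s)$. So the first integral in~\eqref{k0} is at most $e^{2\nu\eta}(1-4\nu\eta)\le e^{-2\nu\eta}\le q_0$. This proves~\eqref{k0}.

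The gain mentioned above is measured by the function
\[ \sigma(t)=1-\max_\pm\int k_0(t,s)e^{\pm\nu(t-s)}\,ds\in[0,1]. \]

\medskip
\emph{Step 3: where $\sigma$ is small, the equation contracts or expands.} Let $\eps>0$. We show that there are $W\ge1$ and $\delta_0>0$ such that
\begin{equation}\label{pure}
\int_{t-W-3}^{t+W+3}\sigma(r)\,dr<\delta_0\quad\Longrightarrow\quad \min_\pm|T(t,t\pm W)|\le\tfrac12e^{-\nu W}.
\end{equation}
Fix $\nu'\in(\nu,1)$. Choose $W\ge1$ with $K_1e^{-\nu'W}/\nu'\le\frac12e^{-\nu W}$, and then choose $0<\delta<1/(4K_1)$ with $1+Ke^{a(W+3)}\delta\le1/\nu'$. Put $c_1=1-e^{-\nu\eta}$ and $\delta_0=c_1\delta\eta/4$.

Call $r\notin E$ a \emph{forward point} if $\int_{-\infty}^{r+\eta/2}m(r,s)\,ds>1-\delta$, and a \emph{backward point} if $\int_{r-\eta/2}^{\infty}m(r,s)\,ds>1-\delta$. On $E$ we have $\sigma\ge c_1$ by~\eqref{k0}. For $r\notin E$,
\[ \int k_0(r,s)e^{\nu(r-s)}\,ds\le1-c_1\Big(1-\int_{-\infty}^{r+\eta/2}m(r,s)\,ds\Big), \]
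and the symmetric bound holds for the other sign. Thus $\sigma\ge c_1\delta$ at every point that is neither forward nor backward. Under the hypothesis of~\eqref{pure}, every subinterval of $J=[t-W-3,t+W+3]$ of length $\eta/4$ therefore contains a forward or a backward point.

Let $r$ be a forward point. Since $r\notin Z$, we have $\int_{-\infty}^{r-\eta}m(r,s)\,ds\ge\frac14$. If $|r'-r|\le\eta/2$, then~\eqref{jump} gives
\[ \int_{-\infty}^{r'-\eta/2}m(r',s)\,ds\ge\frac1{4K_1}>\delta, \]
so $r'$ is not a backward point. It follows that only one of the two kinds occurs in $J$.

Suppose that it is the forward kind. Take a forward point $t_0\in[t-W-3,t-W-2]$ and put $t_1=t-W-1$. Then $\int_{t_1}^\infty m(t_0,s)\,ds<\delta$. For $t_1<s<r\le t$ we have $T(r,s)=\G(r,s)-T(r,t_0)\G(t_0,s)$, and hence
\[ \int_{t_1}^r|T(r,s)|\,ds\le1+Ke^{a(W+3)}\delta\le1/\nu'. \]
We now argue as in~\cite{C}. Let $F(r)=\int_{t_1}^r|T(t,s)|\,ds$. Since $|T(t,s)|\le|T(t,r)||T(r,s)|$, we have $\nu'F\le F'$ on $[t_1,t]$, and also $F(t)\le1/\nu'$. Therefore
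\[ |T(t,t-W)|\le K_1F(t-W)\le K_1e^{-\nu'W}/\nu'\le\tfrac12e^{-\nu W}. \]
In the backward case the same argument, with time reversed, bounds $|T(t,t+W)|$. This proves~\eqref{pure}.

\medskip
\emph{Step 4: two Green functions.} Let $\eps>0$ and $c=(\log2)/(4W)$. Choose $0<c_0\le\min\{\eps,c\}$ with $(1+c_0/\eps)q_0<1$ and $(\nu+c_0)e^{2\eta}<1$. Put
\[ \Theta(t)=c_0\int_0^t\sigma(r)\,dr,\qquad \Phi(t)=\nu t+\Theta(t), \]
\[ \chi(t,s)=\exp\big(-\nu(|t-s|-\ell(s))_+-|\Theta(t)-\Theta(s)|\big). \]
The kernel $S=\chi\G$ has defect
\[ R(t,s)=\operatorname{sgn}(t-s)\big(\nu\one_{\{|t-s|>\ell(s)\}}+c_0\sigma(t)\big)\chi(t,s)\G(t,s). \]
Consequently $\eps|S(t,s)|+|R(t,s)|\le e^{-\nu\ell(t)}k(t,s)e^{\nu\ell(s)}$, where
\[ k(t,s)=\big(1+c_0\sigma(t)/\eps\big)e^{-|\Theta(t)-\Theta(s)|}k_0(t,s). \]
We have $\|k\|_0<1$ and
\[ \int k(t,s)e^{\pm(\Phi(t)-\Phi(s))}\,ds\le(1+\sigma(t))(1-\sigma(t))\le1. \]
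Let $\G_1$ be the Green function~\eqref{series}, so that $|\G_1|\le|S|\sum_{n\ge0}|R|^n$. Expanding the powers, we get
\[ N:=\sum_{n\ge0}(\eps|\G_1|)^n\le\sum_{n\ge0}(\eps|S|+|R|)^n\le e^{2\eta}\sum_{n\ge0}k^n. \]
By Lemma~\ref{max},
\begin{equation}\label{N}
N\one_{[j,j+1)}(t)\le Ce^{-\nu|t-j|}\,e^{-|\Theta(t)-\Theta(j)|}.
\end{equation}
Moreover, $\||S|\|_\nu\le e^{2\eta}$ and $\||R|\|_\nu\le(\nu+c_0)e^{2\eta}<1$. Hence $\||\G_1|\|_\nu<\infty$.

We also carry out this construction with $\eps=0$, $\nu=1$, $c_0=0$ and $k=k_0$, and call the resulting Green function $\G_*$. In this case $\sum_n|R|^n$ has rate $1$ by~\eqref{k0} and Lemma~\ref{max}, and $\||S|\|_1\le e^{2\eta}$. So $|\G_*|$ has rate $1$. For the rest of the proof, $\eps>0$ and $\nu=1-\eps$ again.

\medskip
\emph{Step 5: joining $\G_1$ and $\G_*$.} For $L\ge1$ put $\chi_L(t,s)=(1-|t-s|/L)_+$ and $R_L=-(\partial_t\chi_L)\G_1$. By Step 1,
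\[ \widetilde\G=\chi_L\G_1+\G_**R_L \]
is a Green function. The kernels $\chi_L\G_1$ and $R_L$ vanish for $|t-s|>L$, so $|\widetilde\G|$ has rate $1$ for every $L$. It remains to choose $L$. In what follows, constants do not depend on $L$.

Let $D=(|\widetilde\G|-|\G_1|)_+$, and put
\[ d(t)=\int D(t,s)e^{\nu|t-s|}\,ds,\qquad d_1(t)=\int|\widetilde\G(t,s)-\G_1(t,s)|e^{\nu|t-s|}\,ds. \]
Since $\||\G_*|\|_\nu<\infty$ and $|R_L|\le|\G_1|/L$, we have $d\le C/L$ and $d\le d_1\le C$. By~\eqref{jump}, the difference of two Green functions solves the homogeneous equation in $t$. Hence
\[ d_1(t)\le|T(t,t')|e^{\nu|t-t'|}d_1(t')\qquad(t,t'\in\R). \]
Let $\Omega$ be the closed set of those $t$ for which the hypothesis of~\eqref{pure} fails. For $t\notin\Omega$ we get $d_1(t)\le\frac12\max_\pm d_1(t\pm W)$. Iterating,
\[ d_1(t)\le C2^{-\operatorname{dist}(t,\Omega)/W}=Ce^{-4c\operatorname{dist}(t,\Omega)}, \]
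with $d_1=0$ if $\Omega$ is empty. Looking at a point of $\Omega$ nearest to $t$, we see that $e^{-2c\operatorname{dist}(t,\Omega)}\le C\int e^{-2c|t-r|}\sigma(r)\,dr$. Taking the geometric mean of the two bounds for $d$, we obtain
\[ d(t)\le CL^{-1/2}\int e^{-2c|t-r|}\sigma(r)\,dr. \]
We combine this with~\eqref{N}. Since $|\Theta(j)-\Theta(r)|\le c|j-r|$,
\begin{align*}
\|ND\|_\nu&\le CL^{-1/2}\sup_t\sum_{j\in\Z}e^{-|\Theta(t)-\Theta(j)|}\int e^{-2c|j-r|}\sigma(r)\,dr\\
&\le CL^{-1/2}\sup_t\int e^{-|\Theta(t)-\Theta(r)|}\sigma(r)\,dr\le CL^{-1/2}\cdot\frac2{c_0}.
\end{align*}
Fix $L$ so large that $\|ND\|_\nu\le\frac12$. Then
\[ \sum_{n\ge0}(\eps|\widetilde\G|)^n\le\sum_{n\ge0}(\eps|\G_1|+D)^n=\sum_{i\ge0}(ND)^iN. \]
The right-hand side has rate $\nu$, because $N$ does and $\sum_i\|ND\|_\nu^i\le2$. Dropping the term $n=0$ on the left and dividing by $\eps$ completes the proof.
\end{proof}

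\subsection{H\"older continuity of $H$ and $\bar H$}
In addition to~\eqref{A}, we now suppose that $\mu$ and $\gamma$ in~\eqref{f} are constant:
\begin{equation}\label{F}
|f(t,x,y)|\le M(1+|x|)^\beta,\quad |f(t,x_1,y)-f(t,x_2,y)|\le\eps|x_1-x_2|,
\end{equation}
with $\eps>0$. Put $\lambda=1/\kappa$ and $\nu=1/\kappa-\eps$. Let $\bar a$ be any rate such that solutions $(x_1,y)$ and $(x_2,y)$ of~\eqref{non} satisfy
\begin{equation}\label{abar}
|x_1(t)-x_2(t)|\le Ce^{\bar a|t-s|}|x_1(s)-x_2(s)|.
\end{equation}
For regularity in $y$ we also assume that
\begin{equation}\label{b}
|f(t,x,y_1)-f(t,x,y_2)|\le M|y_1-y_2|,\quad |y_1(t)-y_2(t)|\le Ke^{b|t-s|}|y_1(s)-y_2(s)|,
\end{equation}
where in the second inequality $y_1$ and $y_2$ solve $\dot y=g(t,y)$. We then let $\bar b$ be any rate such that solutions $(x_i,y_i)$ of~\eqref{non} with $x_1(s)=x_2(s)$ satisfy
\begin{equation}\label{bbar}
|x_1(t)-x_2(t)|+|y_1(t)-y_2(t)|\le Ce^{\bar b|t-s|}|y_1(s)-y_2(s)|.
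\end{equation}
Conditions~\eqref{abar} and~\eqref{bbar} are no restriction: they hold with $\bar a=a+K\eps$ and $\bar b=\max\{a,b\}+K\eps$ (Appendix~\ref{A2}). For $r>\beta a$ and $c\ge0$, define
\[ \omega_{r,c}(\delta)=\begin{cases}\delta^{(r-\beta a)/(c-\beta a)}, & c>r,\\ \delta\log(2+1/\delta), & c=r,\\ \delta, & c<r.\end{cases} \]

\begin{theorem}\label{main}
Suppose that~\eqref{A} and~\eqref{F} hold and that $\beta a+\eps<1/\kappa$. Then there is a linearization with
\begin{equation}\label{disp}
|h(t,x,y)|+|\bar h(t,x,y)|\le C(1+|x|)^\beta
\end{equation}
that has the following properties. For each $B>0$, all $t$ and $y$, and $|x_1|,|x_2|\le B$,
\begin{align*}
|h(t,x_1,y)-h(t,x_2,y)|&\le C_B\,\omega_{\nu,a}(|x_1-x_2|),\\
|\bar h(t,x_1,y)-\bar h(t,x_2,y)|&\le C_B\,\omega_{\lambda,\bar a}(|x_1-x_2|).
\end{align*}
If~\eqref{b} holds, then also, for all $t$, $y_1$, $y_2$ and $|x|\le B$,
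\begin{align*}
|h(t,x,y_1)-h(t,x,y_2)|&\le C_B\,\omega_{\nu,b}(|y_1-y_2|),\\
|\bar h(t,x,y_1)-\bar h(t,x,y_2)|&\le C_B\,\omega_{\lambda,\bar b}(|y_1-y_2|).
\end{align*}
When $\beta=0$, the constants $C_B$ do not depend on $B$.
\end{theorem}

\begin{proof}
Replace $\G$ by the Green function of Proposition~\ref{green}. Then $\K$ has rate $\lambda$ and $\Gamma$ has rate $\nu$, and $\lambda>\nu>\beta a$. By Appendix~\ref{A1}, the solutions of both systems satisfy
\begin{equation}\label{growth}
1+|x(s)|\le Ce^{a|s-t|}(1+|x(t)|).
\end{equation}
So Theorem~\ref{t1} applies with $w(t)=e^{\beta a|t|}$, and its conclusions give~\eqref{disp}.

Consider two points at distance $\delta$ that differ only in $x$ or only in $y$, with $x$-components of norm at most $B$. Take the solutions of~\eqref{lin} through them at time $t$, and let $p$ be as in Theorem~\ref{t1}(b). By~\eqref{F}, \eqref{disp} and~\eqref{growth}, $p(s)\le C(1+B)^\beta e^{\beta a|s-t|}$. By the Lipschitz conditions, $p(s)\le C\delta e^{c|s-t|}$, where $c=a$ in the first case and $c=b$ in the second. Since $\Gamma$ has rate $\nu$,
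\begin{equation}\label{sum}
\Gamma p(t)\le C(1+B)^\beta\sum_{j\ge0}e^{-\nu j}\min\{\delta e^{cj},e^{\beta aj}\}.
\end{equation}
We claim that this sum is at most $C\omega_{\nu,c}(\delta)$. This is clear if $\delta\ge1$ or $c<\nu$. Otherwise, define $r_0>0$ by $\delta e^{cr_0}=e^{\beta ar_0}$. The terms with $j\ge r_0$ add up to at most
\[ Ce^{-(\nu-\beta a)r_0}=C\delta^{(\nu-\beta a)/(c-\beta a)}. \]
The terms with $j<r_0$ obey the same bound if $c>\nu$, and they add up to at most $\delta(r_0+1)$ if $c=\nu$. This proves the claim and both estimates for $h$.

For $\bar h$, take the solutions $(x_i,y_i)$ of~\eqref{non} through the two points. By Theorem~\ref{t1}(a), the difference to be estimated is at most $\K\bar p(t)$, where $\bar p=|f(\cdot,x_1,y_1)-f(\cdot,x_2,y_2)|$. The function $\bar p$ satisfies the same two bounds as $p$, with $c=\bar a$ or $c=\bar b$. Since $\K$ has rate $\lambda$, the same computation gives $\omega_{\lambda,c}$.
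\end{proof}

\begin{remark}
Variable coefficients can be handled by a change of time. Under the hypotheses of \cite[Theorem 2.1]{BDP}, take $q<q'<1$ and $\rho=\gamma/q'+\eta\mu$, with $\eta>0$ so small that $\sup\K\rho\le1$. Suppose that $\rho$ is positive and is not integrable on either half-line. In the new time $\int_0^t\rho$ we then have $\kappa=1$, $\eps=q'$ and $\beta=0$.

In \cite[Theorems 2.6 and 2.8]{BDP}, $\mu$ is a positive constant and $\gamma$ is bounded, so $\rho$ is bounded above and away from zero. Hence, if $T(t,s)$ and the separation of solutions of $\dot y=g(t,y)$ are exponentially bounded, the standing assumptions of those theorems already yield a H\"older linearization. Their weighted integral conditions are not needed for this.
\end{remark}

\subsection{The case of an exponential dichotomy}
When the stable and unstable rates are known separately, the same method gives exponents in terms of them. Suppose that $P(t)$ are invariant projections and that, for $t\ge s$,
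\begin{gather*}
|T(t,s)P(s)|\le D_1e^{-\lambda_1(t-s)},\quad |T(s,t)(I-P(t))|\le D_2e^{-\lambda_2(t-s)},\\
|T(t,s)|\le K_1e^{a_1(t-s)},\quad |T(s,t)|\le K_2e^{a_2(t-s)},
\end{gather*}
where all constants are positive, $\lambda_1\le a_2$ and $\lambda_2\le a_1$. On $(-\lambda_2,\lambda_1)$, put
\[ \Psi(r)=\eps\Big(\frac{D_1}{\lambda_1-r}+\frac{D_2}{\lambda_2+r}\Big). \]

\begin{corollary}\label{cor}
Suppose that~\eqref{F} holds with $\beta=0$ and that $\Psi(0)<1$. Let $-\nu_2<0<\nu_1$ be the roots of $\Psi=1$. Then there is a linearization for which $h$ and $\bar h$ are bounded and H\"older continuous in $x$, uniformly in $t$ and $y$, with the respective exponents
\[ \min\Big\{\frac{\nu_1}{a_2},\frac{\nu_2}{a_1}\Big\}\qquad\text{and}\qquad\min\Big\{\frac{\lambda_1}{a_2+K_2\eps},\frac{\lambda_2}{a_1+K_1\eps}\Big\}. \]
\end{corollary}

\begin{proof}
Use Theorem~\ref{t1} with the Green function of the dichotomy. Apply the two parts of Lemma~\ref{max} to $k=\eps|\G|$, with $\Phi(t)=\nu_1t$ and $\Phi(t)=\nu_2t$. They show that $\Gamma\one_{[j,j+1)}(t)$ is at most $Ce^{-\nu_1(t-j)}$ for $j\le t$, and at most $Ce^{-\nu_2(j-t)}$ for $j\ge t$. Now estimate the past and the future separately in~\eqref{sum}, with $c=a_2$ and $c=a_1$. For $\bar h$, use the decay rates $\lambda_1$, $\lambda_2$ of $\G$ and the separation rates $a_2+K_2\eps$, $a_1+K_1\eps$ given by Gronwall's lemma.
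\end{proof}

\begin{remark}
In \cite[Corollary 2.11]{BDP}, an exponent below $\min\{\lambda_1/a_2,\lambda_2/a_1\}$ is obtained once $\eps$ is small in terms of $M$ and of that exponent. Since $\nu_i\to\lambda_i$ as $\eps\to0$, Corollary~\ref{cor} yields all of these exponents. It also covers every $\eps$ with $\Psi(0)<1$, and its exponents do not depend on $M$.
\end{remark}

\subsection{Optimality}
By a change of time it suffices to consider $\kappa=1$, so that $\lambda=1$ and $\nu=1-\eps$.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] Let $a>1$, $b>0$, $\eps>0$ and $\beta\ge0$, with $\beta a+\eps<1$. There is a system satisfying~\eqref{A}, \eqref{F} and~\eqref{b}, with $\kappa=1$, $\bar a=a$ and, if $b>1$, $\bar b=b$, that has the following property. For every linearization satisfying~\eqref{disp}, none of the moduli $\omega_{\nu,a}$, $\omega_{\nu,b}$, $\omega_{\lambda,\bar a}$ and, if $b>1$, $\omega_{\lambda,\bar b}$ in Theorem~\ref{main} can be replaced by one of smaller order at $0$.
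\item[(b)] Let $a\ge1$, $\eps>0$ and $\beta\ge0$, with $\beta a+\eps=1$. There is a system satisfying~\eqref{A} and~\eqref{F} with $\kappa=1$ that has no linearization for which $H(t,\cdot)$ and $\bar H(t,\cdot)$ are bounded and uniformly continuous on bounded sets, uniformly in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $X=\R^3$ with the $\ell^1$ norm and let $Y=\R$. Take $A=\operatorname{diag}(-1,-a,-a)$, $P=I$, $g=-by$ and $f=(F,0,0)$, where
\[ F(x,y)=\eps\min\{(x^1+x^3+y)_+,\,(1+|x^2|)^\beta\}. \]
Then~\eqref{A}, \eqref{F} and~\eqref{b} hold. The differences of two solutions satisfy
\[ (\Delta x^1)'=-(1-\vartheta(t))\Delta x^1+O(|\Delta x^2|+|\Delta x^3|+|\Delta y|),\qquad 0\le\vartheta\le\eps. \]
So we may take $\bar a=a$, and $\bar b=b$ if $b>1$.

Along any solution, \eqref{disp} and~\eqref{growth} give $h,\bar h=O(e^{\beta a|t|})$. Since $\beta a<1$, variation of constants from $-\infty$ shows that $h$ satisfies~\eqref{fp} and that $\bar h$ is given by Theorem~\ref{t1}(a). In particular, only their first components can be nonzero.

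At time $0$ we compare the point $x=(0,1,0)$, $y=0$ with the point obtained by increasing $x^3$ or $y$ by $\delta\in(0,\frac12]$. Put $c=a$ in the first case and $c=b$ in the second. Along the solution of~\eqref{lin} through the perturbed point, the first component $u\ge0$ of $h$ satisfies
\[ \dot u=-u+\eps\min\{u+\delta e^{-ct},(1+e^{-at})^\beta\}. \]
For $\delta=0$ this gives $\dot u\le-\nu u$, and so $u=0$ because $\beta a<\nu$. For $\delta>0$, put
\[ p(t)=\eta\min\{\delta e^{-ct},e^{-\beta at}\},\qquad v(t)=\eps\int_{-\infty}^te^{-\nu(t-s)}p(s)\,ds, \]
where $\eta=(1+\eps/(\nu-\beta a))^{-1}$. Then $v+p\le e^{-\beta at}$ and $\dot v=-v+\eps(v+p)$, so $v$ is a subsolution of the equation for $u$. It follows that $e^{\nu t}(v-u)_+$ is nonincreasing. It tends to $0$ as $t\to-\infty$, so $u\ge v$. Thus
\[ u(0)\ge\eps\eta\int_0^\infty e^{-\nu r}\min\{\delta e^{cr},e^{\beta ar}\}\,dr\ge C^{-1}\omega_{\nu,c}(\delta). \]

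Next let $c>1$, and take the solution of~\eqref{non} through the perturbed point. The norm of $\bar h$ at that point is $\varrho=\int_{-\infty}^0e^sF\,ds$, with $F$ evaluated along the solution. For $\delta=0$ we have $x^1\equiv0$ and $\varrho=0$. For $\delta>0$ we have $x^1(t)\ge-\varrho e^{-t}$ for $t\le0$. Define $r_0$ and $Q$ by $\delta e^{cr_0}=e^{\beta ar_0}=Q$. Either $\varrho e^{r_0+1}\ge Q/2$, or $F\ge\eps Q/2$ on $[-r_0-1,-r_0]$. In both cases
\[ \varrho\ge\tfrac12\eps Qe^{-r_0-1}=\frac{\eps}{2e}\,\omega_{1,c}(\delta). \]

(b) Put $\zeta(t)=\max\{-1,\min\{1,t\}\}$ and $\phi(t)=\int_0^t\zeta(s)\,ds$. The function $\phi$ is even and tends to infinity. Let $X=\R^2$ with the $\ell^1$ norm and $Y=\{0\}$, and take
\[ A(t)=-\zeta(t)\operatorname{diag}(1,a),\qquad P(s)=\one_{\{s\ge0\}}I, \]
\[ f(t,x)=\big(\eps\,\zeta(t)_+\min\{(x^1)_+,(1+|x^2|)^\beta\},\,0\big). \]
The integral $\int|\G(t,s)|\,ds$ is even in $t$, and for $t\ge0$ it equals $V(t)=\int_0^te^{\phi(s)-\phi(t)}\,ds$. Clearly $V\le1$ on $[0,1]$, and $\dot V=1-V$ for $t\ge1$. So $V\le1$, and~\eqref{A} and~\eqref{F} hold.

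Fix $n\ge1$ and let $x^2(t)=e^{a(\phi(n)-\phi(t))}$. One solution of~\eqref{non} is $(0,x^2)$. Since $\beta a=\nu$, another is $(x^1,x^2)$, where $x^1=(x^2)^\beta$ for $t\ge0$ and $x^1=e^{\nu\phi(n)-\phi(t)}$ for $t\le0$. Hence the flow of~\eqref{non} from time $-n$ to time $n$ fixes $(0,1)$ and takes $(e^{-\eps\phi(n)},1)$ to $(1,1)$. These maps are therefore not equicontinuous at $(0,1)$. On the other hand, $T(n,-n)=I$, so for any linearization they equal $H(n,\cdot)\circ\bar H(-n,\cdot)$. This excludes a linearization of the stated kind.
\end{proof}

The next example shows that the Green function has to be changed.

\begin{example}\label{ex:bad}
Let $X=Y=\R$, $A(t)=-\zeta(t)$, $f=\min\{|y|,1\}$ and $g=y$, with $\zeta$ and $\phi$ as above. Take
\[ P(s)=\one_{\{s\ge0\}}+\frac{e^{-\phi(s)}}{\pi(1+s^2)}. \]
Then~\eqref{A} holds with $\kappa=2$, and Theorem~\ref{main} provides a H\"older linearization. However, $\G(0,s)=1/(\pi(1+s^2))$ for $s\ne0$. For the conjugacy built from $\G$ as in~\cite{BDP}, we have $h(0,x,0)=0$ and
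\[ h(0,x,y)=\int\frac{\min\{|y|e^s,1\}}{\pi(1+s^2)}\,ds\ge\frac{C^{-1}}{\log(1/|y|)}\qquad(0<|y|\le\tfrac12). \]
This conjugacy is not H\"older continuous with any exponent.
\end{example}

\begin{example}\label{ex:growth}
The first condition in~\eqref{A} cannot be omitted. Let $X=\R^2$, $Y=\{0\}$, $A(t)=\operatorname{diag}(-1,-1-t^2)$, $P=I$ and $f=(\eps\min\{|x^2|,1\},0)$, with $0<\eps<1$. Then $\kappa=1$. The linear equation has no nontrivial bounded solution, so there is only one linearization with bounded $h$. It satisfies $h(0,0)=0$ and, for $0<\delta<1$,
\[ |h(0,(0,\delta))|=\eps\int_0^\infty e^{-r}\min\{\delta e^{r+r^3/3},1\}\,dr\ge\eps\exp\big(-(3\log(1/\delta))^{1/3}\big). \]
So it is not H\"older continuous.
\end{example}

\section{The case of discrete time}\label{DT}

Consider the systems
\[ x_{n+1}=A_nx_n+f_n(x_n,y_n),\quad y_{n+1}=g_n(y_n) \]
and
\[ x_{n+1}=A_nx_n,\quad y_{n+1}=g_n(y_n), \]
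for $n\in\Z$. We assume that each $A_n\in\mathcal B(X)$ is invertible and that both systems are given by homeomorphisms of $X\times Y$. Let $\mathcal A(m,n)$ be the evolution family of $(A_n)$. For a sequence $(P_n)$ in $\mathcal B(X)$, put $\G(m,n)=\mathcal A(m,n)P_n$ for $m\ge n$, and $\G(m,n)=-\mathcal A(m,n)(I-P_n)$ for $m<n$. We suppose that
\begin{equation}\label{Ad}
|\mathcal A(m,n)|\le Ke^{a|m-n|},\qquad\sup_m\sum_{n\in\Z}|\G(m,n)|\le\kappa.
\end{equation}

\begin{theorem}\label{maind}
Suppose that~\eqref{Ad} holds and that the maps $f_n$ satisfy~\eqref{F}, with $0<\eps<1/\kappa$. Put
\[ \lambda=\log(1+1/\kappa),\qquad\nu=\log(1+1/\kappa-\eps), \]
and assume that $\beta a<\nu$. Then there is a linearization $(H_n,\bar H_n)$ that satisfies~\eqref{disp} and the estimate for $h$ in $x$ from Theorem~\ref{main}. Each of the other three estimates holds whenever the discrete forms of the relevant conditions among~\eqref{abar}--\eqref{bbar} hold.
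\end{theorem}

\begin{proof}
Write $G(n,j)=\G(n,j+1)$. Theorem~\ref{t1}, Lemma~\ref{max}, Appendix~\ref{A1} and the proof of Theorem~\ref{main} hold with sums in place of integrals and $G$ in place of $\G$. So it suffices to prove Proposition~\ref{green} with the present rates $\lambda$ and $\nu$.

A kernel $S$ has defect $R$ if $S(n+1,j)-A_nS(n,j)=\delta_{nj}I-R(n,j)$. If $\chi(j,j)=1$, then $\chi G$ has defect $(\chi(n,j)-\chi(n+1,j))G(n+1,j)$. With this formula, Step 1 is unchanged.

In place of Steps 2 and 4, put
\[ \sigma_n=\sum_{j\le n}|G(n+1,j)|\le\kappa,\qquad r=1/\kappa-\eps,\qquad r_n=r+c_0\sigma_n. \]
Define $\Phi$ by $\Phi(0)=0$ and $\Phi(n+1)-\Phi(n)=\log(1+r_n)$. Let $\chi(n,j)=e^{-|\Phi(n)-\Phi(j)|}$, let $R$ be the defect of $S=\chi G$, and put $k=\eps|S|+|R|$. The quantity $|\chi(n+1,j)-\chi(n,j)|$ equals $r_n\chi(n,j)$ for $j>n$, and $r_n\chi(n,j)/(1+r_n)$ for $j\le n$. For small $c_0$ we therefore have
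\[ \sum_j\frac{k(n,j)}{\chi(n,j)}\le1+\kappa c_0\sigma_n-\frac{r^2\sigma_n}{1+r}\le1,\qquad \|k\|_0\le\kappa\sup_n\Big(\eps+\frac{r_n}{1+r_n}\Big)<1, \]
and also $\||R|\|_\nu\le\kappa\sup_nr_n<1$. As in Step 4, we obtain a Green function $\G_1$ with $\||\G_1|\|_\nu<\infty$ that satisfies~\eqref{N} with $\Theta(n)=\Phi(n)-\nu n$. The increments of $\Theta$ are comparable to $c_0\sigma_n$. The choice $\eps=c_0=0$ gives a Green function $\G_*$ of rate $\lambda$.

In place of Step 3, fix $r'\in(r,1/\kappa)$. Choose an integer $W\ge1$ with $(1+r')^{1-W}/r'\le\frac12e^{-\nu W}$, and then $\delta_0>0$ with $\kappa+Ke^{aW}\delta_0\le1/r'$. Let $n_0=n+W$ and suppose that $\sigma_{n_0-1}<\delta_0$. For $n\le i\le j<n_0$ we have
\[ \mathcal A(i,j+1)=\mathcal A(i,n_0)G(n_0,j)-G(i,j), \]
and hence $\sum_{j=i+1}^{n_0}|\mathcal A(i,j)|\le1/r'$. Put $F(i)=\sum_{j=i+1}^{n_0}|\mathcal A(n,j)|$. Then $F(n)\le1/r'$, and $r'F(i)\le|\mathcal A(n,i)|=F(i-1)-F(i)$ for $n<i<n_0$. Thus
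\[ |\mathcal A(n,n+W)|=F(n_0-1)\le(1+r')^{1-W}/r'\le\tfrac12e^{-\nu W}. \]

Since $W$ does not depend on $c_0$, we may take $c_0$ so small that the increments of $\Theta$ are at most $c=(\log2)/(4W)$. Step 5 now applies with $\Omega=\{n:\sigma_{n+W-1}\ge\delta_0\}$.
\end{proof}

\begin{remark}
These two rates are optimal as well. Let $X=\R$, $A_n=1+1/\kappa$, $P_n=0$ and $f_n=\mp\eps\zeta$, so that $a=\lambda$. The linearization with bounded $h$ is unique, does not depend on $n$, and fixes $0$. With the minus sign, $H(e^\lambda x)=e^\nu H(x)$ near $0$, so $|H(x)|$ is comparable to $|x|^{\nu/a}$. With the plus sign, $\bar a=\log(1+1/\kappa+\eps)$, and $|\bar H(x)|$ is comparable to $|x|^{\lambda/\bar a}$ near $0$.
\end{remark}

\section{Appendix}

\subsection{Growth of solutions}\label{A1}
We prove~\eqref{growth} for a solution of~\eqref{non}. The case of~\eqref{lin} is immediate. Let $U$ be the maximum of $e^{-a|r-t|}(1+|x(r)|)$ over $r$ between $t$ and $s$. By variation of constants, \eqref{A} and~\eqref{F},
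\[ U\le K(1+|x(t)|)+KMU^\beta\int_0^\infty e^{-(1-\beta)ar}\,dr. \]
Since $\beta<1$, the last term is at most $U/2+C$. Hence $U\le C(1+|x(t)|)$.

\subsection{Estimates for $\bar a$ and $\bar b$}\label{A2}
Let $(x_i,y_i)$, $i=1,2$, solve~\eqref{non}. Put $c=a$ if $y_1=y_2$. Otherwise assume~\eqref{b} and put $c=\max\{a,b\}$. Define
\[ v(t)=e^{-c|t-s|}|x_1(t)-x_2(t)|+\frac{KM}{\eps}|y_1(s)-y_2(s)|. \]
Variation of constants gives $v(t)\le Kv(s)+K\eps\big|\int_s^tv(r)\,dr\big|$. By Gronwall's lemma, $v(t)\le Kv(s)e^{K\eps|t-s|}$. This yields~\eqref{abar} with $\bar a=a+K\eps$, and~\eqref{bbar} with $\bar b=\max\{a,b\}+K\eps$.

\begin{thebibliography}{99}
\bibitem{AW} B. Aulbach and T. Wanner, \emph{Topological simplification of nonautonomous difference equations}, J. Difference Equ. Appl. \textbf{12} (2006), 283--296.
\bibitem{BD} L. Backes and D. Dragi\v cevi\'c, \emph{A generalized Grobman--Hartman theorem for nonautonomous dynamics}, Collect. Math. \textbf{73} (2022), 411--431.
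\bibitem{BDP} L. Backes, D. Dragi\v cevi\'c and K. J. Palmer, \emph{Linearization and H\"older continuity for nonautonomous systems}, J. Differential Equations \textbf{297} (2021), 536--574. Statements are numbered as in arXiv:2010.03605.
\bibitem{BV} L. Barreira and C. Valls, \emph{H\"older Grobman--Hartman linearization}, Discrete Contin. Dyn. Syst. \textbf{18} (2007), 187--197.
\bibitem{BR} G. Belitskii and V. Rayskin, \emph{On the Grobman--Hartman theorem in $\alpha$-H\"older class for Banach spaces}, preprint.
\bibitem{BM} N. C. Bernardes Jr. and A. Messaoudi, \emph{A generalized Grobman--Hartman theorem}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4351--4360.
\bibitem{C} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, Berlin, 1978.
\bibitem{DP} D. Dragi\v cevi\'c and M. Pituk, \emph{Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics}, arXiv:2610.08426.
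\bibitem{G} D. Grobman, \emph{Homeomorphism of systems of differential equations}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 880--881.
\bibitem{H} P. Hartman, \emph{A lemma in the theory of structural stability of differential equations}, Proc. Amer. Math. Soc. \textbf{11} (1960), 610--620.
\bibitem{LPX} W. Lu, M. Pinto and Y. H. Xia, \emph{Sharpness of $C^0$ conjugacy for the non-autonomous differential equations with Lipschitzian perturbation}, arXiv:2202.02485.
\bibitem{LX} W. Lu and Y. H. Xia, \emph{Pugh's global linearization for the nonautonomous unbounded system with $\mu$-dichotomy via Lyapunov theory}, arXiv:2506.02855.
\bibitem{Palis} J. Palis, \emph{On the local structure of hyperbolic points in Banach spaces}, An. Acad. Brasil. Ci\^enc. \textbf{40} (1968), 263--266.
\bibitem{Palmer} K. J. Palmer, \emph{A generalization of Hartman's linearization theorem}, J. Math. Anal. Appl. \textbf{41} (1973), 753--758.
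\bibitem{Pugh} C. Pugh, \emph{On a theorem of P. Hartman}, Amer. J. Math. \textbf{91} (1969), 363--367.
\bibitem{RS} A. A. Reinfelds and D. Steinberga, \emph{Dynamical equivalence of quasilinear equations}, Internat. J. Pure Appl. Math. \textbf{98} (2015), 355--364.
\bibitem{SX} J. L. Shi and K. Q. Xiong, \emph{On Hartman's linearization theorem and Palmer's linearization theorem}, J. Math. Anal. Appl. \textbf{192} (1995), 813--832.
\bibitem{T} X. Tang, \emph{H\"older regularity of Hartman--Grobman theorem on vector bundle}, arXiv:2607.26603.
\bibitem{TY} X. Tang and J. Yu, \emph{Linearization for unbounded perturbations of sublinear growth}, arXiv:2611.31911.
\bibitem{WXZ} Wu, Xia and Zhou, \emph{Global linearization of nonautonomous difference equations in Banach space: Pugh-type theorem in unbounded settings}, SSRN preprint 5356076 (2025).
\end{thebibliography}

\end{document}
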